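# Sharp temperature thresholds for double layers and supersolitons of electron-acoustic waves in a multi-temperature plasma

Claude

*Autonomous unpublished manuscript*

**Abstract:** Electron-acoustic waves of arbitrary amplitude are studied in an unmagnetized plasma made of a cold electron fluid and any number $K$ of Boltzmann ion populations. Let $R$ be the ratio of the highest to the lowest ion temperature, and let $R_m$ be the ratio of the largest to the smallest zero of the Laguerre polynomial $L_{m+1}^{(-1/2)}$. We prove that $m$ different double layers, a compressive solitary wave with $m+1$ pseudo-potential wells, and a rarefactive solitary wave with $m$ wells each require $K\ge m+1$ and $R>R_m$. Both conditions are sharp for every $m$. The first threshold is the known value $R_1=5+2\sqrt6$. For the two-temperature model of the plasma sheet boundary layer, we determine all solitary waves and double layers at every density ratio, temperature ratio and Mach number.

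## 1. Introduction

Electrostatic solitary structures are common in the Earth's magnetotail [1], and electron-acoustic waves are one proposed explanation. A standard model consists of cold electrons and two Boltzmann ion populations [2]. El-Wakil, Abulwafa, El-Shewy and Abd-El-Hamid [3] examined its Sagdeev pseudo-potential [4] for sample parameters. They also listed solitary, singular, rational and elliptic solutions of the associated Korteweg-de Vries (KdV) equation.

Reversing the sign of the potential turns this model into that of cold ions with two-temperature electrons, about which more is known. Bezzerides, Forslund and Lindman [5] found that rarefaction shocks need a temperature ratio above $5+2\sqrt6$. Rarefactive solitary waves and double layers were obtained in [6, 7], and their existence domains were computed in [8]. Baluku, Hellberg and Verheest [9] added compressive double layers and solitary waves at the acoustic speed. Supersolitons [10], whose electric field has subsidiary peaks, were mapped numerically in [11]. The ratio $5+2\sqrt6$ reappears at the supercritical composition [12], near which small supersolitons exist [13]. Recent work studies the onset of one double layer under polynomial perturbations of the Boltzmann law [14].

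To our knowledge, these studies leave open how many double layers a Boltzmann mixture can support, how complicated its supersolitons can be, and which thresholds follow $5+2\sqrt6$. We answer these questions at arbitrary amplitude and for any number of temperatures (Theorem 7). We also replace the numerical existence domains of the two-temperature model by a proved classification (Theorem 8).

Section 2 gives the equations, and Section 3 reduces the problem to counting the zeros of one function. Section 4 constructs the extremal plasmas in the small-amplitude regime. Section 5 develops the counting method, which Section 6 applies. Sections 7 and 8 contain the discussion and conclusions.

## 2. Basic equations

The ion populations have distinct temperatures $T_j$ and equilibrium densities $\mu_j>0$, with $\sum\mu_j=1$. Put $T_{\rm eff}^{-1}=\sum\mu_j/T_j$ and $a_j=T_{\rm eff}/T_j$, ordered so that $a_1<\dots<a_K$. In the normalization of [3],

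$$\partial_t n_e+\partial_x(n_eu_e)=0,\qquad \partial_tu_e+u_e\partial_xu_e=\partial_x\phi,\qquad \partial_x^2\phi=n_e-N(-\phi),\tag{1}$$

where

$$N(\psi)=\sum_{j=1}^K\mu_je^{a_j\psi},\qquad N(0)=N'(0)=1,\qquad R=a_K/a_1 .\tag{2}$$

We write $\psi=-\phi$ throughout. The model of [3] has $K=2$, temperature ratio $\beta=1/R$ and low-temperature ion density $f=\mu_2$.

A *localized wave* is a smooth nonconstant solution with $n_e>0$ that depends on $\zeta=x-Mt$, where $M>0$. It must tend to $(n_e,u_e,\phi)=(1,0,0)$ at one end and to a constant state at the other. It is a *solitary wave* if the two states coincide and a *double layer* otherwise. Waves that differ by a translation or reflection of $\zeta$ are identified. A wave is *compressive* if $\psi>0$, so that $n_e>1$, and *rarefactive* if $\psi<0$.

## 3. Waves of arbitrary amplitude

For a localized wave, the first two equations of (1) give $n_e=(1-2\psi/M^2)^{-1/2}$. Poisson's equation then integrates to

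$$\tfrac12\Big(\frac{d\psi}{d\zeta}\Big)^2=F(\psi),\qquad F=P-M^2+M\sqrt{M^2-2\psi},\qquad P(\psi)=\int_0^\psi N .\tag{3}$$

The Sagdeev potential is $-F$. A wave of amplitude $\psi_0\ne0$ exists precisely when $\psi_0<M^2/2$, $F(\psi_0)=0$, and $F>0$ strictly between $0$ and $\psi_0$. It is a double layer precisely when $F'(\psi_0)=0$.

The local maxima of $F$ between $0$ and $\psi_0$ are the *wells* of the wave. Each produces a peak of the electric field strength on each flank. A supersoliton is a solitary wave with at least two wells.

Since $P$ is strictly convex, $P>\psi$ for $\psi\neq0$, and $P=2\psi$ has exactly one positive root $\psi_*$. Define

$$S(\psi)=\frac{P^2}{2(P-\psi)},\qquad M_*^2=S(\psi_*)=2\psi_* .\tag{4}$$

The function $S$ is analytic on the real line and independent of $M$. It satisfies $S(0)=1$ and $S(-\infty)=0$.

**Proposition 1.** *A number $\psi_0\neq0$ is the amplitude of a localized wave if and only if $\psi_0<\psi_*$ and $S(\psi)<S(\psi_0)$ for all $\psi$ strictly between $0$ and $\psi_0$. The wave then has $M^2=S(\psi_0)$, and it is a double layer if and only if $S'(\psi_0)=0$.*

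*Proof.* Direct calculation gives

$$F\cdot\big(M^2-P+M\sqrt{M^2-2\psi}\big)=2(P-\psi)(M^2-S),\tag{5}$$

$$S-P=\frac{P(2\psi-P)}{2(P-\psi)},\qquad S-2\psi=\frac{(P-2\psi)^2}{2(P-\psi)} .\tag{6}$$

If $F(\psi_0)=0$ and $\psi_0<M^2/2$, then $M^2>P(\psi_0)$ by (3) and $M^2=S(\psi_0)$ by (5). Hence $\psi_0<\psi_*$ by (6). Conversely, if $\psi_0<\psi_*$ and $M^2=S(\psi_0)$, then (6) gives $M^2>\max\{P(\psi_0),2\psi_0\}$.

In both cases the bracket in (5) is positive from $0$ to $\psi_0$. Away from $0$, the functions $F$ and $M^2-S$ therefore have the same sign and the same zeros there, with the same multiplicities. ∎

The shape of $S$ is controlled by

$$\Gamma=U'-2U^2=\frac{NN''-3N'^2}{N^2},\qquad U=\frac{N'}{N}.\tag{7}$$

The nonlinear coefficient of the KdV equation in [3] is $A=\Gamma(0)/2$. Since $\Gamma$ tends to $-2a_1^2$ at $-\infty$ and to $-2a_K^2$ at $+\infty$, it has a finite, even number $Z$ of real zeros. Zeros are counted with multiplicity unless they are called distinct.

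**Lemma 2.** *The derivative $S'$ has at most $Z$ zeros, all below $\psi_*$, and is positive for large $|\psi|$. If $\Gamma$ does not change sign between $0$ and $\psi\ne0$, then $S'(\psi)$ has the opposite sign to $\Gamma$ on that interval. Also $S'(0)=-\Gamma(0)/3$.*

*Proof.* We have

$$S'=\frac{PNH}{(P-\psi)^2},\qquad H=\frac P2\Big(1+\frac1N\Big)-\psi .$$

Take $P$ as the independent variable, so that $d\psi/dP=1/N$. Then

$$H=\frac{dH}{dP}=0\ \text{ at }P=0,\qquad \frac{d^2H}{dP^2}=-\frac{P\,\Gamma}{2N^3}.\tag{8}$$

By Rolle's theorem, $H$ has at most $Z+3$ zeros. Three are cancelled by the triple pole of $PN/(P-\psi)^2$ at the origin. Integrating (8) twice gives the sign rule and the value of $S'(0)$.

For $\psi\ge\psi_*$ we have $H>P/2-\psi\ge0$. As $\psi\to-\infty$, the function $P$ has a negative limit and $1/N$ grows exponentially, so $PH>0$. ∎

## 4. Small-amplitude waves and the Laguerre plasmas

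Let $X$ be a standard normal variable. The law of $X^2$ has density $(2\pi a)^{-1/2}e^{-a/2}$ and moment generating function $N_0=(1-2\psi)^{-1/2}$.

We use the standard properties of its $K$-point Gauss quadrature [15]. The nodes are twice the zeros of $L_K^{(-1/2)}$, and the weights are positive. It is the only $K$-point measure that reproduces the moments of orders $0,\dots,2K-1$. Its moment of order $2K$ is strictly smaller than that of $X^2$.

Taking these nodes and weights as $a_j$ and $\mu_j$ defines the *Laguerre plasma* with $K$ temperatures. For $K=m+1$ its temperature ratio is

$$R_m=\frac{\text{largest zero of }L_{m+1}^{(-1/2)}}{\text{smallest zero of }L_{m+1}^{(-1/2)}} .\tag{9}$$

**Lemma 3.** *For a plasma with $K\ge2$ temperatures, $\Gamma$ vanishes at $0$ to order at least $2K-2$ if and only if it is the Laguerre plasma.*

*Proof.* We have

$$(N^{-2})''=-2\Gamma/N^2 .\tag{10}$$

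So the condition means $N^{-2}=1-2\psi+O(\psi^{2K})$, or $N=N_0+O(\psi^{2K})$. This says that the moments agree through order $2K-1$. ∎

**Lemma 4.** *The sequence $R_m$ is strictly increasing, and $R_jR_k>R_{j+k}$ for $j,k\ge1$.*

*Proof.* Monotonicity follows from the interlacing of zeros. The coefficients of $L_n^{(-1/2)}$ give the following sums over its zeros:

$$\frac{\sum x^2}{\sum x}=2n-\frac32,\qquad \sum x^{-1}=2n,\qquad \frac{\sum x^{-2}}{\sum x^{-1}}=\frac{4n+2}{3}.$$

The zeros are the squares of those of the Hermite polynomial $H_{2n}$. Its Jacobi matrix has zero diagonal and off-diagonal entries $\sqrt{i/2}$, $1\le i<2n$. Gershgorin's theorem therefore gives $x<4n-2$. With $n=m+1$ we obtain

$$\tfrac13(4m+1)(2m+3)\le R_m<4(m+1)(2m+1).\tag{11}$$

Put $s=j+k\ge2$. Since $jk\ge s-1$,

$$R_jR_k\ge\tfrac19(20s-15)(10s+5)>4(s+1)(2s+1)>R_s .\qquad∎$$

The next construction extends the two-temperature unfolding of [13] to every $m$.

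**Proposition 5.** *Let $m\ge1$. Arbitrarily close to the Laguerre plasma with $m+1$ temperatures there are plasmas with $m+1$ temperatures that support, respectively:*

*(a) $m$ double layers with any prescribed polarities;*

*(b) a compressive solitary wave with $m+1$ wells;*

*(c) a rarefactive solitary wave with $m$ wells.*

*Proof.* Put $c_k=\sum\mu_ja_j^k$. The Jacobian of $(\mu_j,a_j)\mapsto(c_0,\dots,c_{2m+1})$ is a confluent Vandermonde determinant times $\pm\prod\mu_j$, so it is nonzero. Thus $c_2,\dots,c_{2m+1}$ are local coordinates on plasmas normalized as in (2).

Write $S=1+\sum_{k\ge1} S_k\psi^k$. By (4),

$$S_k=-\frac{2c_{k+1}}{(k+2)!}+\text{a polynomial in }c_2,\dots,c_k .$$

Hence $S_1,\dots,S_{2m}$ are also local coordinates. The function $N_0$ gives $S\equiv1$. The Laguerre plasma therefore has $S=1+\gamma\psi^{2m+1}+\cdots$ with $\gamma>0$.

Given a monic polynomial $q(x)=\sum q_kx^k$ of degree $2m+1$ and a small $\varepsilon>0$, choose

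$$S_k=\gamma q_k\varepsilon^{2m+1-k}\quad(1\le k\le 2m),\qquad M^2=1-\gamma q_0\varepsilon^{2m+1}.$$

Using (5), we find that as $\varepsilon\to0$

$$\frac{S(\varepsilon x)-1}{\gamma\varepsilon^{2m+1}}\to q(x)-q_0,\qquad \frac{F(\varepsilon x)}{\gamma\varepsilon^{2m+3}x^2}\to-\frac{q(x)}2 ,\tag{12}$$

locally uniformly with all derivatives. In each case below, first fix a small $\delta>0$ and then take $\varepsilon$ small.

(a) Choose distinct nonzero $x_1,\dots,x_m$ with the prescribed signs, and $b>\max|x_l|$. Let $q=(x-b)\prod(x-x_l)^2+\delta x^2$. This polynomial has a nondegenerate maximum near each $x_l$, of height $\delta x_l^2+O(\delta^2)$. Each such maximum exceeds all values of $q$ between it and $0$, including $q(0)$. By (12) the same holds for $S$, and Proposition 1 gives $m$ double layers.

(b) Take $q=(x-b)\big[\prod_{l=1}^m(x-x_l)^2+\delta\big]$ with $0<x_1<\dots<x_m<b$. Then $-x^2q$ is positive on $(0,b)$, has a simple zero at $b$, and has $m+1$ local maxima in between. These properties pass to $F$ by (12).

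(c) Take $q=(x-b)(x-b')(x-b'')\big[\prod_{l=1}^{m-1}(x-x_l)^2+\delta\big]$ with $b''<b'<x_1<\dots<x_{m-1}<0<b$. Argue as in (b) on the interval $(b',0)$. ∎

## 5. The zero-counting method

We now show that no plasma, at any amplitude, does better than the Laguerre plasmas. In this section $N$ is any finite sum $\sum\mu_je_j$, where $e_j=e^{a_j\psi}$, $\mu_j>0$ and $0<a_1<\dots<a_K$. The numbers $K$, $R$ and $Z$ are unchanged by $N(\psi)\mapsto cN(\lambda\psi+s)$ with $c,\lambda>0$.

**Theorem 6.** *Let $m\geq1$ and $Z\ge2m$. Then $K\ge m+1$ and $R\ge R_m$. If $R=R_m$, then $\Gamma$ has only one distinct real zero.*

The proof has four steps.

**Step 1: The bound $Z\le2K-2$.** Let $W$ denote the Wronskian. We use Pólya's theorem [16, 17]: if $W(f_1,\dots,f_k)$ has no real zero for $k=1,\dots,d$, then every nontrivial combination of $f_1,\dots,f_d$ has at most $d-1$ real zeros. For $\mathbf f=(f_1,\dots,f_p)$ there is also the classical identity

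$$W\big(W(\mathbf f,g_1),\dots,W(\mathbf f,g_k)\big)=W(\mathbf f)^{k-1}\,W(\mathbf f,g_1,\dots,g_k).$$

Together they give the following consequence, under the same hypothesis on $f_1,\dots,f_d$.

(P) *As $h$ ranges over the span of $f_1,\dots,f_d$, the functions $W(f_1,\dots,f_p,h)$ form a space of dimension $d-p$. Its nonzero members have at most $d-p-1$ real zeros.*

We apply this to the ordered basis

$$N',\ e_K,\ \psi e_K,\ \dots,\ e_2,\ \psi e_2,\ \psi e_1$$

of the span of all $e_j$ and $\psi e_j$. Starting such a basis with a positive combination is a device from the theory of Chebyshev spaces [18].

Let $\mathbf g$ be an initial part of the list $e_K,\psi e_K,\dots,e_2,\psi e_2$, with exponents $b_l$ repeated as they occur. Its Wronskian has no zero. Vandermonde's formula gives

$$W(N',\mathbf g)=W(\mathbf g)\sum_j\mu_ja_je_j\prod_l(b_l-a_j).$$

A term vanishes if $e_j$ occurs in $\mathbf g$. All other terms are positive, and $j=1$ is among them. The Wronskian of the full basis has no zero either, because the basis is a fundamental system of a linear equation with constant coefficients.

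Thus (P) applies with $d=2K$ and $p=1$. Since

$$W(N',\,N+2\psi N')=3N'^2-NN''=-N^2\Gamma ,$$

we obtain $Z\le2K-2$. In particular, $Z\ge 2m$ implies $K\ge m+1$.

**Step 2: Variations that keep the extreme exponents fixed.** Let $K\ge3$. Vary all the $\mu_j$ and the inner exponents $a_2,\dots,a_{K-1}$. The first variation $\delta N$ ranges over the space of dimension $2K-2$ with ordered basis

$$N,\ N',\ e_K,\ e_{K-1},\ \psi e_{K-1},\ \dots,\ e_3,\ \psi e_3,\ \psi e_2 .$$

For $K=3$ this list is $N,N',e_3,\psi e_2$. Let $\mathbf g$ be a possibly empty initial part of the list that starts at $e_K$ and stops before $\psi e_2$. Then

$$W(N,N',\mathbf g)=W(\mathbf g)\sum_{i<j}\mu_i\mu_j(a_j-a_i)^2e_ie_j\prod_l(b_l-a_i)(b_l-a_j).$$

The nonzero terms are positive, and the pair $(1,2)$ is among them. The full Wronskian has no zero, as before.

By (P), the functions $W(N,N',\delta N)$ form a space of dimension $2K-4$ whose nonzero members have at most $2K-5$ zeros. Consequently, any Hermite interpolation problem with at most $2K-4$ conditions can be solved in this space.

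Put $\eta=\delta U=(\delta N/N)'$. Then

$$\delta\Gamma=\eta'-4U\eta,\qquad W(N,N',\delta N)=N^3(U'\eta'-U''\eta),\qquad \Gamma'=U''-4UU' .$$

Since $U'>0$, these combine into

$$\delta\Gamma=\frac{W(N,N',\delta N)}{N^3U'}+\frac{\eta}{U'}\,\Gamma' .\tag{13}$$

**Step 3: The smallest ratio is attained.** We argue by induction on $m$, assuming Theorem 6 for all smaller values. Fix $L\ge m+1$. Let $\mathcal C$ be the class of sums with at most $L$ terms and $Z\ge2m$, and let $\rho=\inf_{\mathcal C}R$. Lemma 3 gives $\rho\le R_m$.

Take a minimizing sequence $N_i$, scaled so that its smallest exponent is $1$. For each $N_i$, list $2m$ zeros of $\Gamma$ in increasing order, allowing repetitions up to their multiplicities. Pass to a subsequence along which the number of terms is constant, the exponents converge, and each gap between consecutive listed zeros converges in $[0,\infty]$.

The infinite gaps divide the list into groups, of sizes $z_\alpha$. Let $s_i^\alpha$ be the first zero in group $\alpha$. The sums $N_i(\psi+s_i^\alpha)/N_i(s_i^\alpha)$ have weights $w^\alpha_{ij}$ that add up to $1$. Along a further subsequence, they converge locally uniformly in the complex plane to a sum $N^\alpha$ with at most $L$ terms.

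Hurwitz's theorem, applied to $NN''-3N'^2$, gives $Z(N^\alpha)\ge z_\alpha$. Since $Z$ is even,

$$Z(N^\alpha)\ge2m_\alpha,\qquad m_\alpha=\lceil z_\alpha/2\rceil\ge1,\qquad \sum m_\alpha\ge m .$$

If group $\alpha$ precedes group $\alpha'$, then no exponent of $N^\alpha$ exceeds an exponent of $N^{\alpha'}$. To see this, suppose that term $j$ survives in $N^\alpha$ and term $l$ survives in $N^{\alpha'}$. In the identity

$$\frac{w^{\alpha'}_{ij}\,w^{\alpha}_{il}}{w^{\alpha}_{ij}\,w^{\alpha'}_{il}}=\exp\big[(a_{ij}-a_{il})(s_i^{\alpha'}-s_i^{\alpha})\big]$$

the left side is bounded, while $s_i^{\alpha'}-s_i^\alpha\to\infty$. Hence $\lim a_{ij}\le\lim a_{il}$.

It follows that $\rho\ge\prod_\alpha R(N^\alpha)$. If every $m_\alpha<m$, there are at least two groups. The induction hypothesis and Lemma 4 then give $\rho\ge\prod R_{m_\alpha}>R_m$, a contradiction. So some $m_\alpha\ge m$, as is automatic when $m=1$. The corresponding $N^\alpha$ lies in $\mathcal C$ and attains $\rho$.

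**Step 4: At a minimizer all zeros coincide.** Let $N$ be any minimizer, with exactly $K$ terms. Let $s_1,\dots,s_r$ be the distinct real zeros of $\Gamma$, with multiplicities $k_1,\dots,k_r$. Consider the equations

$$\Gamma^{(i)}(s_l)=0,\qquad 0\le i<k_l,\quad 1\le l\le r .\tag{14}$$

The unknowns are the weights, the inner exponents and the points $s_l$. The exponent $a_1$ is fixed and $a_K$ is a parameter. The linearization of (14) is

$$(\delta\Gamma)^{(i)}(s_l)+\Gamma^{(i+1)}(s_l)\,\delta s_l .$$

Suppose that $Z-r\le2K-4$. We claim that this linearization is surjective.

For $i\le k_l-2$, the coefficient of $\delta s_l$ vanishes. The last term of (13) contributes nothing either, since $\Gamma'$ vanishes to order $k_l-1$ at $s_l$. These $Z-r$ components are therefore Hermite data of $W(N,N',\delta N)/(N^3U')$, and Step 2 lets us prescribe them freely. If $K=2$ there are no such components. The remaining components, with $i=k_l-1$, can then be prescribed through $\delta s_l$, because $\Gamma^{(k_l)}(s_l)\ne0$. This proves the claim.

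The implicit function theorem now solves (14) for a slightly smaller $a_K$. This yields a member of $\mathcal C$ with $R<\rho$, which is impossible.

Hence $Z-r\ge2K-3$. Together with Step 1, this forces $r=1$ and $Z=2K-2$. Shift the zero to the origin and normalize as in (2). By Lemma 3 the result is a Laguerre plasma, so $\rho=R_{K-1}\ge R_m$.

Thus $\rho=R_m$, and every minimizer has a single distinct zero. Since $L$ was arbitrary, Theorem 6 is proved. ∎

## 6. Sharp thresholds and exact existence domains

### 6.1 Any number of temperatures

**Theorem 7.** *Let $m\ge1$. Suppose that the plasma (1)–(2) supports one of the following:*

*(a) at least $m$ different double layers, all Mach numbers and both polarities being counted together;*

*(b) a compressive solitary wave with at least $m+1$ wells;*

*(c) a rarefactive solitary wave with at least $m$ wells.*

*Then*

$$K\ge m+1\qquad\text{and}\qquad T_{\max}/T_{\min}>R_m .$$

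*Conversely, for every $R'>R_m$, each of (a), (b), (c) occurs in some plasma with $K=m+1$ and $T_{\max}/T_{\min}<R'$. In (a) the polarities may be prescribed arbitrarily.*

*Proof.* The converse is Proposition 5. For the direct statement it suffices to show that $Z\ge2m$ and that $\Gamma$ changes sign. Indeed, $\Gamma$ is negative at both ends, so it then has at least two distinct zeros, and Theorem 6 gives $K\ge m+1$ and $R>R_m$.

(a) By Proposition 1, the amplitudes are $m$ distinct nonzero zeros of $S'$. Immediately to the left of a positive amplitude $S'>0$, and immediately to the right of a negative amplitude $S'<0$. Each amplitude is therefore a zero of even multiplicity or a change of sign from $+$ to $-$.

Since $S'$ is positive at both ends, it has equally many changes from $-$ to $+$. So $S'$ has at least $2m$ zeros, and Lemma 2 gives $Z\ge2m$. If $\Gamma\le0$ everywhere, Lemma 2 would give $S'>0$ for $\psi\neq0$. Hence $\Gamma$ changes sign.

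(b), (c) The critical points of $F$ are the zeros of

$$G=N^{-2}-1+2\psi/M^2 .$$

This function tends to $+\infty$ at both ends, so it has an even number of zeros. By (10) and Rolle's theorem, that number is at most $Z+2$.

A wave with $w$ wells gives at least $2w-1$ distinct zeros strictly between $0$ and $\psi_0$, and one more at $0$. In case (b) this makes at least $2m+2$.

In case (c), $F<0$ immediately to the left of $\psi_0$, while $F\to+\infty$ as $\psi\to-\infty$. So there is a further zero, and parity again gives at least $2m+2$.

In both cases $Z\ge2m$. Moreover, $G$ has at least three distinct zeros, so it is not strictly convex. By (10), $\Gamma$ changes sign. ∎

### 6.2 Two temperatures

Now let $K=2$, as in [3]. Then

$$\Gamma(0)=\frac{f+(1-f)\beta^2}{[f+(1-f)\beta]^2}-3 .$$

For $\beta<5-2\sqrt6$, this is positive exactly between the critical densities

$$f_{1,2}=\frac{1-5\beta\mp\sqrt{1-10\beta+\beta^2}}{6(1-\beta)} .\tag{15}$$

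By Theorem 7 there is at most one double layer. We denote its Mach number by $M_D$.

**Theorem 8.** *If $5-2\sqrt6\le\beta<1$, the localized waves are exactly the compressive solitary waves with $1<M<M_*$.*

*If $0<\beta<5-2\sqrt6$, there are numbers $f_0,f_3$, depending only on $\beta$, with $0<f_0<f_1<f_2<f_3<1$, such that the following list of localized waves is complete.*

| Density | Rarefactive solitary waves | Double layer | Compressive solitary waves |
|---|---|---|---|
| $f<f_0$ or $f>f_3$ | none | none | $1<M<M_*$ |
| $f_0\le f<f_1$ | none | compressive | $1<M<M_D$ and $M_D<M<M_*$ |
| $f=f_1$ | none | none | $1\le M<M_*$ |
| $f_1<f<f_2$ | $1<M<M_D$ | rarefactive | $1\le M<M_*$ |
| $f=f_2$ | $1<M<M_D$ | rarefactive | $1<M<M_*$ |
| $f_2<f<f_3$ | $1\le M<M_D$ | rarefactive | $1<M<M_*$ |
| $f=f_3$ | none | rarefactive, $M_D=1$ | $1<M<M_*$ |

*There is one wave for each listed Mach number and polarity. A range ending at $M_*$ is empty if $M_*$ does not exceed its lower end.*

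*Proof.* If $\beta\ge5-2\sqrt6$, then $R\le R_1$, so $\Gamma\le0$ by Theorem 6. Then $S$ is increasing, and Proposition 1 applies. Assume from now on that $\beta<5-2\sqrt6$.

*One curve for all densities.* Put

$$\nu(\theta)=e^\theta+e^{\beta\theta},\qquad p(\theta)=\int_{-\infty}^\theta\nu ,$$

and regard $v=1/\nu$ as a function of $p\in(0,\infty)$. The fraction $e^\theta/\nu$ increases from $0$ to $1$. Let it equal $f$ at $\theta=\theta_0$, and put $b=p(\theta_0)$. Then $N(\psi)=\nu(\theta_0+a_2\psi)/\nu(\theta_0)$.

Thus $b$ labels the plasma, and $\Gamma(\psi)$ has the sign of $-v''(p)$ at $\theta=\theta_0+a_2\psi$. If $p_1,p_2$ correspond to $f_1,f_2$, then $v''<0$ on $(p_1,p_2)$ and $v''>0$ outside $[p_1,p_2]$.

Let $\ell_M$ be the line through $(b,v(b))$ with slope $v'(b)/M^2$. Substitution gives

$$\int_b^p(v-\ell_M)=a_2\,(P-\psi)\,\frac{S-M^2}{M^2}.\tag{16}$$

*The shape of $S$.* By Lemma 2 and Step 1, $S'$ has at most two zeros and is positive at both ends. The sign rule of Lemma 2 leaves the following cases.

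- If $b<p_1$, then $S'>0$ on $\psi\le0$. The first positive zero of $S'$, if there is one, gives a double layer.
- If $b=p_1$, then $S$ has a maximum at $0$ and a minimum at some $\psi>0$.
- If $p_1<b<p_2$, then $S$ has a maximum at some $\psi<0$ and a minimum at some $\psi>0$.
- If $b=p_2$, then $S$ has a maximum at some $\psi<0$ and a minimum at $0$.
- If $b>p_2$, then $S'>0$ on $\psi\ge0$. Rarefactive waves exist if and only if $S\ge1$ somewhere on $\psi<0$.

The table follows from Proposition 1 once the first and last cases are resolved.

*The threshold $f_3$.* Let $\Phi_b(p)$ be the integral (16) with $M=1$, which has the sign of $S-1$. For $b>p_2$, convexity gives $\Phi_b<0$ on $[p_2,b)$. So the last case is decided by the sign of

$$\Lambda(b)=\max_{0<p\le p_2}\Phi_b(p).$$

The maximum is attained and is continuous in $b$, since $\Phi_b(p)\to-\infty$ as $p\to0$, locally uniformly in $b$. From

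$$\partial_b\Phi_b(p)=-\tfrac12v''(b)(p-b)^2$$

we see that $\Lambda$ decreases strictly for $b\ge p_2$. Concavity gives $\Lambda(p_2)\ge\Phi_{p_2}(p_1)>0$. Finally,

$$\Lambda(b)\le\theta(p_2)-\theta(b)+b\,v(b)+\tfrac12b^2|v'(b)|\to-\infty\qquad(b\to\infty),$$

because the last two terms are bounded. So $\Lambda$ has a unique zero $p_3>p_2$, which defines $f_3$. Rarefactive double layers exist exactly for $p_1<b\le p_3$.

*The threshold $f_0$.* Let $\ell$ be the chord of $v$ between two states $b$ and $b'$. By (16), Proposition 1 and Lemma 2, a double layer joins $b$ to $b'$ exactly when $\int_b^p(v-\ell)$ is negative strictly between them and vanishes at $p=b'$. This condition is symmetric in $b$ and $b'$. Hence the plasmas with a compressive double layer are exactly the far states of the rarefactive ones.

For $b\in[p_1,p_3]$, let $\kappa(b)$ be the value of $p$ at the local maximum of $S$. This maximum is a simple zero of $S'$, so $\kappa$ is continuous, and $\kappa(p_1)=p_1$.

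For $b>p_1$, the plasma $\kappa(b)$ has a compressive double layer. The list of cases then shows that $\kappa(b)<p_1$. The map $\kappa$ is injective, because no plasma has two double layers. It therefore maps $(p_1,p_3]$ onto an interval $[p_0,p_1)$, and $p_0$ defines $f_0$. ∎

## 7. Results and discussion

From tabulated Hermite zeros, the first thresholds are as follows.

| $m$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $R_m$ | $5+2\sqrt6\approx9.90$ | $29.06$ | $59.11$ | $100.4$ |

By Theorem 7, the largest number of double layers in a plasma with at most $K$ temperatures and temperature ratio at most $R$ is exactly

$$\min\big\{K-1,\ \#\{m\ge1:R_m<R\}\big\}.$$

The extreme zeros of $L_n^{(-1/2)}$ behave as $4n$ and $\pi^2/(16n)$ [15], so $R_m\sim64m^2/\pi^2$. When $K$ is unrestricted, the largest number of double layers therefore grows as $(\pi/8)\sqrt R$.

The theorem also restricts how observed waveforms can be explained. Within this model, a compressive pulse with three field peaks on each flank requires at least three ion temperatures and a ratio above $R_2$. So does any rarefactive supersoliton. In particular, the two-temperature model has no rarefactive supersoliton for any choice of parameters.

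For $\beta=0.05$, formula (15) gives $f_2\approx0.25594$, the polarity change reported in [3]. It also gives a second change at $f_1\approx0.0072$. Theorem 8 shows that the sign of the KdV coefficient does not determine the polarity at finite amplitude, as was observed numerically in [9]. Both polarities occur throughout $f_2\le f<f_3$, and for $f_1<f<f_2$ they both occur exactly when $M_*>1$, that is, when $P(1/2)<1$.

The rational solution of [3] is singular, but it describes the tail of a regular wave. For a solitary wave in Theorem 8 with $M=1$ and $A\ne0$, we have $F\sim A\psi^3/3$ near $0$. Hence $\phi\sim-6/(A\zeta^2)$ as $|\zeta|\to\infty$. This is solution (20) of [3] at zero relative speed.

All the results hold for ion-acoustic waves with cold ions and multi-temperature electrons, with $\psi$ as the potential. They concern existence in the fluid model. Stability and kinetic effects are not addressed.

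## 8. Conclusion

The double layers and supersolitons of a cold plasma with Boltzmann populations are limited by the number of temperatures and by the ratio of the extreme temperatures. We have found both limits exactly. The classical value $5+2\sqrt6$ is the first of an infinite sequence of sharp thresholds given by Laguerre zeros, and these thresholds hold at every amplitude. For two ion temperatures, the four densities $f_0<f_1<f_2<f_3$ and the Mach numbers $M_D$ and $M_*$ determine all localized waves.

## References

[1] H. Matsumoto et al., *Geophys. Res. Lett.* **21**, 2915 (1994).

[2] A. P. Kakad, S. V. Singh, R. V. Reddy, G. S. Lakhina and S. G. Tagare, *Adv. Space Res.* **43**, 1945 (2009).

[3] S. A. El-Wakil, E. M. Abulwafa, E. K. El-Shewy and H. M. Abd-El-Hamid, Solitary, explosive, rational and elliptic doubly periodic solutions for nonlinear electron-acoustic waves in the earth's magnetotail region, arXiv preprint (July 2009).

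[4] R. Z. Sagdeev, in *Reviews of Plasma Physics*, vol. 4, p. 23 (Consultants Bureau, 1966).

[5] B. Bezzerides, D. W. Forslund and E. L. Lindman, Existence of rarefaction shocks in a laser-plasma corona, *Phys. Fluids* **21**, 2179 (1978).

[6] B. Buti, Ion-acoustic holes in a two-electron-temperature plasma, *Phys. Lett. A* **76**, 251 (1980).

[7] R. Bharuthram and P. K. Shukla, Large amplitude ion-acoustic double layers in a double Maxwellian electron plasma, *Phys. Fluids* **29**, 3214 (1986).

[8] S. Baboolal, R. Bharuthram and M. A. Hellberg, Cut-off conditions and existence domains for large-amplitude ion-acoustic solitons and double layers in fluid plasmas, *J. Plasma Phys.* **44**, 1 (1990).

[9] T. K. Baluku, M. A. Hellberg and F. Verheest, New light on ion acoustic solitary waves in a plasma with two-temperature electrons, *EPL* **91**, 15001 (2010).

[10] A. E. Dubinov and D. Yu. Kolotkov, Ion-acoustic supersolitons in plasma, *Plasma Phys. Rep.* **38**, 909 (2012).

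[11] F. Verheest, M. A. Hellberg and I. Kourakis, Ion-acoustic supersolitons in plasmas with two-temperature electrons: Boltzmann and kappa distributions, *Phys. Plasmas* **20**, 082309 (2013).

[12] F. Verheest, C. P. Olivier and W. A. Hereman, Modified Korteweg-de Vries solitons at supercritical densities in two-electron temperature plasmas, arXiv:1604.03097 (2016).

[13] C. P. Olivier, F. Verheest and W. A. Hereman, Collision properties of overtaking supersolitons with small amplitudes, arXiv:1804.03220 (2018).

[14] H. M. Abdelhamid, A. A. Mahmoud and N. Sato, Structural requirements for ion-acoustic double layers: a parametric perturbation analysis of the Maxwellian limit, arXiv:2607.13306 (2026).

[15] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975).

[16] G. Pólya, On the mean-value theorem corresponding to a given linear homogeneous differential equation, *Trans. Amer. Math. Soc.* **24**, 312 (1922).

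[17] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966), Chapter XI.

[18] M.-L. Mazure, Finding all systems of weight functions associated with a given extended Chebyshev space, *J. Approx. Theory* **163**, 363 (2011).
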